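\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Toric ideals of matching polytopes, one color class at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori, Motomura, Ohsugi and Tsuchiya proved that the toric ideal of the matching polytope of a graph is generated in degree at most $r$ exactly when the edge colorings of each of its edge-replication multigraphs are connected by changing at most $r$ color classes at a time.
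We give a short proof of this theorem by deleting a single color class. It uses nothing beyond the definitions and linear algebra, and it applies unchanged to all $(0,1)$-polytopes.
Together with the theorems of Hall and K\H{o}nig, the same induction recovers the cubic bound for bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the correspondence between generators of toric ideals and recolorings of multigraphs.
Graphs are finite and simple, while multigraphs may have parallel edges but no loops.
Let $G$ be a graph with edges $e_1,\dots,e_n$, and write $M(G)$ for the set of its matchings, including the empty one.
The \textit{matching polytope} $\Mc_G\subset\RR^n$ is the convex hull of the indicator vectors $\rho(M)$ with $M\in M(G)$.
We write $I_{\Mc_G}$ for its toric ideal. For a homogeneous ideal $I$, we denote by $\omega(I)$ the largest degree in a minimal homogeneous generating set, with the convention $\omega(\{0\})=2$ of \cite{MMOT}.

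Diaconis and Eriksson \cite{DE} conjectured that the toric ideal of the Birkhoff polytope is generated in degree at most $3$.
Yamaguchi, Ogawa and Takemura \cite{YOT} proved this, and Domokos and Jo\'o \cite{DJ} simplified the proof and extended the bound to flow polytopes.
As noted in \cite{MMOT}, their result contains the following.

\begin{Theorem}[\cite{DJ}]\label{thm:bip_ideal}
If $G$ is a bipartite graph, then $\omega(I_{\Mc_G})\le 3$.
\end{Theorem}

We now turn to colorings.
A \textit{$k$-edge-coloring} of a multigraph is an ordered partition $(F_1,\dots,F_k)$ of its edge set into matchings, which may be empty. These matchings are the \textit{color classes}.
Two $k$-edge-colorings $(F_1,\dots,F_k)$ and $(F'_1,\dots,F'_k)$ \textit{differ by an $m$-colored subgraph} if $F_j\ne F_j'$ for exactly $m$ indices $j$.
An \textit{$r$-move} replaces a coloring by one that differs from it by an $m$-colored subgraph with $m\le r$.
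We write $f\sim_r g$ if a sequence of $r$-moves leads from $f$ to $g$; this is an equivalence relation.
The next theorem is due to Asratian and Mirumyan.

\begin{Theorem}[\cite{AM}; see also \cite{A98,A09}]\label{thm:bip_color}
Any two $k$-edge-colorings $f,g$ of a bipartite multigraph satisfy $f\sim_3 g$.
\end{Theorem}

For $\ab=(a_1,\dots,a_n)\in\ZZ_{\ge0}^n$, the \textit{edge-replication multigraph} $G_\ab$ is obtained from $G$ by replacing each $e_i$ with $a_i$ parallel copies. (It is denoted by $G^{(e)}_\ab$ in \cite{MMOT}.)
The main theorem of Mori, Motomura, Ohsugi and Tsuchiya, stated below, shows in particular that Theorems~\ref{thm:bip_ideal} and~\ref{thm:bip_color} are equivalent.

\begin{Theorem}[{\cite[Theorem 1.3]{MMOT}}]\label{thm:main}
For a graph $G$ with $n$ edges and an integer $r\ge2$, one has $\omega(I_{\Mc_G})\le r$ if and only if $f\sim_r g$ for all $\ab\in\ZZ_{\ge0}^n$, all $k$, and all $k$-edge-colorings $f,g$ of $G_\ab$.
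\end{Theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
The proof in \cite{MMOT} follows that of Ohsugi and Tsuchiya \cite{OT} for $r=2$.
It passes to the stable set polytope of the line graph and quotes a generating set from \cite{OT}. It then expands a binomial into a chain of multiples of generators by \cite[Lemma~3.8]{HHO}, and lifts this chain, link by link, to a sequence of recolorings.

Here no chain is expanded or lifted, and no result is quoted.
In degree $k>r$ we only ask whether two monomials have a common variable.
An $r$-move leaves some color class untouched, and so provides a common variable.
Conversely, a common variable provides a color class that can be deleted, after which induction on $k$ applies.

The assignment of monomials to colorings is taken from \cite{OT,MMOT}.
Detecting minimal generators of a toric ideal through common variables is a standard idea; see, e.g., \cite{CKT,Thomas}.
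We prove the little that we need of both. The simplification comes from combining them with induction on the number of colors.

The paper is arranged as follows.
Section~\ref{sect:pre} fixes notation and records three elementary observations, and Section~\ref{sect:main} proves Theorem~\ref{thm:main}.
The other two sections are supplements, on which that proof does not depend.
Section~\ref{sect:01} extends the theorem to $(0,1)$-polytopes, and Section~\ref{sect:bip} derives Theorems~\ref{thm:bip_ideal} and~\ref{thm:bip_color} from the same induction.

\section{Preliminaries}\label{sect:pre}

In this section, we describe the graded pieces of $I_{\Mc_G}$ and attach a monomial to each coloring.

\subsection{Toric ideals}
Let $\KK$ be a field, and let $R=\KK[x_M : M\in M(G)]$, where each variable has degree $1$.
The \textit{toric ideal} $I=I_{\Mc_G}$ is the kernel of the homomorphism
\[
\pi:R\to\KK[t_1,\dots,t_n,s],\qquad x_M\mapsto \tb^{\rho(M)}s .
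\]
Write $R_k$ and $I_k$ for the components of degree $k$.
The multiples of lower degree elements of $I$ span the subspace $R_1I_{k-1}$ of $I_k$. Hence, for $r\ge2$,
\begin{equation}\label{eq:omega}
\omega(I)\le r\quad\Longleftrightarrow\quad I_k=R_1I_{k-1}\ \text{ for all } k>r.
\end{equation}
Since $\pi$ sends monomials to monomials, a polynomial lies in $I$ exactly when its coefficients sum to zero over each set of monomials with the same image. Thus:
\begin{itemize}
\item[(A)] $I_k$ is spanned by the differences $u-v$ of monomials of degree $k$ with $\pi(u)=\pi(v)$.
\end{itemize}
Multiplying the differences of degree $k-1$ by variables, we get:
\begin{itemize}
\item[(B)] $R_1I_{k-1}$ is spanned by those differences in (A) for which $u$ and $v$ have a common variable.
\end{itemize}

\subsection{Edge colorings and monomials}
Each color class of a $k$-edge-coloring $f$ of $G_\ab$ is a \textit{copy} of a matching of $G$, that is, it consists of one copy of each edge of that matching.
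If these matchings are $M_1,\dots,M_k$, we set $\xb_f=x_{M_1}\cdots x_{M_k}$.
\begin{itemize}
\item[(C)] The monomials with image $\tb^\ab s^k$ are exactly the $\xb_f$, where $f$ is a $k$-edge-coloring of $G_\ab$.
\end{itemize}
Indeed, $\pi(x_{M_1}\cdots x_{M_k})=\tb^\ab s^k$ says that each $e_i$ lies in $M_j$ for exactly $a_i$ indices $j$, and these indices can be used as the colors of the $a_i$ copies of $e_i$.

\section{A bound on $\omega(I_{\Mc_G})$}\label{sect:main}

In this section, we prove Theorem~\ref{thm:main}. We fix $r\ge2$ and begin with the deletion of a color class.

\begin{Lemma}\label{lem:delete}
Let $k>r$, and assume that for every $\bb\in\ZZ_{\ge0}^n$, all $(k-1)$-edge-colorings of $G_\bb$ are equivalent under $\sim_r$.
If $f$ and $g$ are $k$-edge-colorings of $G_\ab$ such that $\xb_f$ and $\xb_g$ have a common variable $x_M$, then $f\sim_r g$.
\end{Lemma}

\begin{proof}
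Exchanging two colors is a $2$-move, and so is exchanging the colors of two parallel edges.
By exchanges of the first kind, we may assume that the $k$th classes of $f$ and $g$ are both copies of $M$.
By at most one exchange of the second kind for each edge of $M$, we may assume that they are the same copy $F$.
Deleting $F$ leaves two $(k-1)$-edge-colorings of $G_\ab-F\cong G_{\ab-\rho(M)}$.
These are joined by $r$-moves, and the same moves, with $F$ kept in color $k$, join $f$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(only if)
We use induction on $k$, for all $\ab$ at once.
If $k\le r$, one $r$-move joins any two colorings.
Let $k>r$, so that Lemma~\ref{lem:delete} is available, and let $f,g$ be $k$-edge-colorings of $G_\ab$.
Put $C=\{\xb_h : h\sim_r f\}$, and let $\lambda:R_k\to\KK$ be the linear map that is $1$ on the monomials in $C$ and $0$ on all other monomials.

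By (C) and Lemma~\ref{lem:delete}, if two monomials have the same image and a common variable, and one of them lies in $C$, then so does the other.
Hence, by (B), $\lambda$ vanishes on $R_1I_{k-1}$, which equals $I_k$ by \eqref{eq:omega}.
As $\xb_f-\xb_g\in I_k$, we get $\lambda(\xb_g)=\lambda(\xb_f)=1$.
So $\xb_g=\xb_h$ for some $h\sim_r f$, and Lemma~\ref{lem:delete} gives $g\sim_r h\sim_r f$.

(if)
Let $k>r$.
By (A) and (C), $I_k$ is spanned by the differences $\xb_f-\xb_g$, where $f,g$ are $k$-edge-colorings of the same $G_\ab$.
By the hypothesis and telescoping, it suffices to take pairs $f,g$ related by a single $r$-move.
Such a pair has a color class in common because $k>r$, so $\xb_f-\xb_g\in R_1I_{k-1}$ by (B).
Now \eqref{eq:omega} gives $\omega(I)\le r$.
\end{proof}

\begin{Remark}
Nothing is lost by assuming $r\ge2$.
If $r\le1$ and $G$ has an edge, then both conditions of Theorem~\ref{thm:main} fail: $\omega(I)\ge2$, and no $1$-move changes the color of an edge.
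Also, for $r\ge2$ it makes no difference whether colorings are identified up to permuting colors, since a permutation of colors is a sequence of $2$-moves.
\end{Remark}

\section{A bound on $\omega(I_{\Pc})$ for a $(0,1)$-polytope}\label{sect:01}

In this section, we observe that the proof above uses no special property of matchings.

Let $\Fc$ be a nonempty family of subsets of $\{1,\dots,n\}$, and let $\Pc$ be the convex hull of their indicator vectors.
The toric ideal $I_\Pc$ is defined as in Section~\ref{sect:pre}, with $\Fc$ in place of $M(G)$.
For $\ab\in\ZZ_{\ge0}^n$, let $E_\ab$ be a set consisting of $a_i$ copies of $i$ for each $i$.
A \textit{$k$-coloring} of $E_\ab$ is an ordered partition of $E_\ab$ into $k$ copies of members of $\Fc$. We define $r$-moves and $\sim_r$ as before.

\begin{Theorem}\label{thm:01}
For $r\ge2$, one has $\omega(I_\Pc)\le r$ if and only if $f\sim_r g$ for all $\ab$, all $k$, and all $k$-colorings $f,g$ of $E_\ab$.
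\end{Theorem}

\begin{proof}
Statements \eqref{eq:omega}, (A), (B) and (C) hold for the same reasons as before.
The only operations on colorings in Section~\ref{sect:main} are exchanging two colors, exchanging the colors of two copies of one element, and deleting or restoring a class.
After each of them, every class is still a copy of a member of $\Fc$.
Hence that section applies word for word.
\end{proof}

If $\Fc$ consists of the stable sets of a graph, then the colorings of $E_\ab$ are the vertex-colorings of a vertex-replication graph, and we obtain \cite[Theorem~3.1]{MMOT}. Its case $r=2$ is \cite[Theorem~1.1]{OT}.
If $\Fc$ consists of the perfect matchings of a graph, we obtain the criterion for perfect matching polytopes in \cite[Section~6]{MMOT}.

\section{A bound on $\omega(I_{\Mc_G})$ for a bipartite graph}\label{sect:bip}

In this section, we deduce Theorem~\ref{thm:bip_color} from Lemma~\ref{lem:delete}.
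The key idea, to move a near perfect matching one edge at a time with the help of Hall's theorem, is that of Domokos and Jo\'o \cite[Section~9]{DJ}; we recast it in terms of colorings.
The reduction to regular multigraphs is the doubling construction used in \cite[Section~6]{MMOT}.

We need two classical facts about a bipartite multigraph with parts $A$ and $B$.
Hall's theorem says that some matching covers $A$ if every $X\subset A$ has at least $|X|$ neighbors.
K\H{o}nig's theorem says that if the multigraph is regular, then its edge set is a disjoint union of perfect matchings.

\begin{proof}[Proof of Theorem~\ref{thm:bip_color}]
We use induction on $k$, the case $k\le3$ being trivial.
Let $k\ge4$, and let $f,g$ be $k$-edge-colorings of a bipartite multigraph $H$.
Take two copies of $H$, and join the two copies of each vertex $v$ by $k-\deg v$ parallel edges.
The result is bipartite and $k$-regular.
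Each of $f,g$ extends to it: use the coloring on both copies, and give the new edges at $v$ the colors missing at $v$.
Since $3$-moves restrict to $3$-moves, we may assume that $H$ itself is $k$-regular, with parts $A$ and $B$. Then $|A|=|B|$, and all color classes are perfect matchings.

Call a perfect matching \textit{good} if it is a class of some coloring $h\sim_3 f$.
By the induction hypothesis and Lemma~\ref{lem:delete}, applied to the underlying simple graph of $H$, every coloring with a good class is equivalent to $f$.
By K\H{o}nig's theorem, any two disjoint perfect matchings are classes of one coloring.
Hence a perfect matching that is disjoint from a good one is good.
Fix a class $N$ of $g$. It suffices to find a good matching disjoint from $N$.

Call a set of edges \textit{almost perfect} if it has exactly one edge at each vertex of $A$ and misses at most one vertex of $B$.
Among all disjoint pairs $(P,Q)$ with $P$ good and $Q$ almost perfect, choose one with $|Q\cap N|$ maximal. Such pairs exist, for instance two classes of $f$.
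We claim that $Q=N$, which will finish the proof.

Suppose that $Q\ne N$.
If $Q$ misses a vertex of $B$, let $e$ be the edge of $N$ at that vertex. Otherwise, let $e$ be any edge of $N\setminus Q$.
Form $Q'$ from $Q$ by adding $e$ and removing the edge of $Q$ that meets $e$ in $A$.
Since $Q\cup\{e\}$ covers $B$, the set $Q'$ is almost perfect, and $|Q'\cap N|>|Q\cap N|$.
Maximality forces $e\in P$, so $Q'\subset P\cup Q$.

In $H-(P\cup Q)$, each vertex of $A$ has degree $k-2$, and each vertex of $B$ has degree at most $k-2$, except possibly one of degree $k-1$.
So if $X\subset A$ has neighborhood $Y$ in this multigraph, then
\[
(k-2)|X|\le (k-2)|Y|+1 .
\]
As $k-2\ge2$, this gives $|X|\le|Y|$.
By Hall's theorem, $H$ has a perfect matching $P'$ disjoint from $P\cup Q$.
It is good because it avoids $P$, and it avoids $Q'$.
Thus $(P',Q')$ contradicts the choice of $(P,Q)$.
\end{proof}

Theorem~\ref{thm:bip_ideal} now follows from Theorem~\ref{thm:main}, because $G_\ab$ is bipartite whenever $G$ is.
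We also recover the conjecture of \cite{DE}.

\begin{Corollary}[\cite{YOT}]
The Birkhoff polytope $\Bc_d$ satisfies $\omega(I_{\Bc_d})\le3$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:01} to the family of perfect matchings of $K_{d,d}$, whose polytope is $\Bc_d$.
If $E_\ab$ has a $k$-coloring, then the bipartite multigraph $(K_{d,d})_\ab$ is $k$-regular, and its $k$-edge-colorings are exactly the $k$-colorings of $E_\ab$.
These are all equivalent under $\sim_3$ by Theorem~\ref{thm:bip_color}.
\end{proof}

\end{document}
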